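# A Szegő–Kolmogorov formula and Gaussian predictive laws for stationary real harmonizable symmetric α-stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal prediction of a stationary real harmonizable symmetric $\alpha$-stable process, $0<\alpha<2$, from $n$ consecutive observations. Linear predictors have errors of infinite variance that do not tend to zero. We prove that the best nonlinear predictor has mean square error asymptotic to
$$\kappa_\alpha^2\,n^{1-2/\alpha}\exp\Big(\frac1{\pi\alpha}\int_{-\pi}^{\pi}\log f(x)\,dx\Big),$$
where $f$ is the spectral density and $\kappa_\alpha$ depends only on $\alpha$. The conditional law of the next value is asymptotically Gaussian, in relative entropy, with this deterministic variance. The density may have jumps and power-type zeros and poles. For positive Hölder densities, a forecast that uses neither $\alpha$ nor $f$ attains this law. For densities bounded away from zero and infinity, the path is predictable at lead times $o(n^{1+1/\alpha})$ and not at lead times of larger order.

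## 1. Introduction

For a stationary Gaussian sequence, the prediction problem has a complete answer. The conditional law of the next value is Gaussian, and the best predictor is linear. By the Szegő–Kolmogorov formula, its mean square error tends to the geometric mean of the spectral density [7]. Among stationary symmetric $\alpha$-stable ($S\alpha S$) processes with $\alpha<2$, it is the harmonizable ones that are described by a spectral density. They form one of the three classes in Rosiński's decomposition [15], and they are not ergodic [3].

Their prediction theory has been linear; see Hosoya [10], Cambanis and Soltani [5], Cambanis and Miamee [4], and, for stable random fields, [11]. In that theory a process with $\int\log f>-\infty$ is never predictable. The error of a linear one-step predictor is $S\alpha S$, and Jensen's inequality bounds its scale from below, however long the record.

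Statistical results point the other way. Masry and Cambanis [12] estimated $f$ from one path. Hoang and Spodarev [8, 9] viewed the path as a series of sinusoids with random frequencies, and showed in [8] that each frequency is recovered with error $o(1/n)$. An infinite record therefore determines the future. It remains to find how much a finite record determines, and what the residual uncertainty looks like. To our knowledge, not even its order was known.

The closest results concern second-order sequences with known singular spectrum [1]. For atomic measures with masses proportional to $j^{-p}$, Borichev, Kononova and Sodin [2] bound the worst-case squared error between multiples of $n^{1-p}$ and $(n^{-1}\log^3n)^{p-1}$. Taking $p=2/\alpha$ suggests our exponent. In our problem, however, the forecaster does not know the atoms.

We consider the stationary real harmonizable (SRH) $S\alpha S$ process
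$$X_t=\operatorname{Re}\int e^{itx}M(dx),\qquad t\in\mathbb Z,$$
where $M$ is an isotropic $S\alpha S$ random measure. Our main result, Theorem 1, states that
$$\mathcal L(X_n\mid X_0,\dots,X_{n-1})\approx N\Big(\widehat X_n,\ \kappa_\alpha^2\,n^{1-2/\alpha}\exp\Big(\frac1{\pi\alpha}\int_{-\pi}^\pi\log f\,dx\Big)\Big)$$
in relative entropy, where $\widehat X_n$ is the conditional mean. It also gives the joint law of any fixed number of future values. So although the process is heavy-tailed and non-ergodic, its innovations are asymptotically Gaussian, and their variance is the same for typical paths.

The proof rests on the fact that the law of a filtered SRH process depends only on the modulus of the filter. Reflecting the zeros of a polynomial filter in the unit circle then turns submodularity of entropy into an inequality that involves a resultant. This inequality bounds the entropy of $X_n$ given the past from below by the entropies of narrow-band averages of the future. A central limit theorem applies to those averages.

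Section 2 collects notation and basic facts. Section 3 determines the order of the prediction error, and Section 4 proves the main theorem. Section 5 treats unknown parameters and the prediction horizon.

## 2. Preliminaries

We identify the unit circle with $(-\pi,\pi]$ through $z=e^{ix}$. Let $\mu$ be normalized Lebesgue measure, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. Polynomials and Laurent polynomials have real coefficients. The *order* of a Laurent polynomial is the largest modulus of its exponents, and $\mathcal P_n$ denotes the polynomials of degree less than $n$. Unless stated otherwise, constants $C$ depend only on $\alpha$. We put
$$s_n=n^{1/2-1/\alpha},\qquad G(f)=\exp\int\log f\,d\mu .$$

**Definition 1.** Let $f\ge0$ be even and integrable. A sequence $(X_t)_{t\in\mathbb Z}$ is *SRH $S\alpha S$ with spectral density $f$* if, for every Laurent polynomial $\varphi=\sum\varphi_tz^t$, the variable $X(\varphi)=\sum\varphi_tX_t$ satisfies
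$$\mathbb E\,e^{iX(\varphi)}=\exp\Big(-\int|\varphi|^\alpha f\,d\mu\Big).$$

The definition of $X(\varphi)$ extends to rational $\varphi$ without poles on the circle. Sampling the continuous-time process of [8], with spectral density $f_c$, at spacing $\delta$ gives such a sequence. Its density is $f(x)=2\pi\lambda_\alpha\delta^{-1}\sum_kf_c((x+2\pi k)/\delta)$, where $\lambda_\alpha=\int|\cos x|^\alpha d\mu$.

### 2.1. Series representations and filters

We use the LePage series in two forms; see [16, Chapters 3 and 6] and [8]. Let $\Gamma_k$ be the arrival times of a unit rate Poisson process.

**Proposition 1.** *The sequence $X$ can be realized in either of the following ways.*

(i) *$X_t=\sum_kR_k\cos(\Theta_k+tZ_k)$, where $R_k$ is a constant multiple of $\Gamma_k^{-1/\alpha}$, the $\Theta_k$ are uniform phases, and the $Z_k$ have density proportional to $f$ on $(0,\pi)$. The $\Theta_k$, the $Z_k$ and the sequence $(\Gamma_k)$ are independent.*

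(ii) *Given the random measure*
$$\nu=2\,\Gamma(1-\alpha/2)^{-2/\alpha}\sum_k\Gamma_k^{-2/\alpha}f(U_k)^{2/\alpha}\delta_{U_k},$$
*where the $U_k$ are independent and uniform on $(0,\pi)$, the sequence $X$ is centered Gaussian, and $X(\varphi)$ has variance $\int|\varphi|^2d\nu$.*

The following rules are immediate.

* **(R1)** The sequence $(X(z^t\varphi))_t$ has density $|\varphi|^\alpha f$. The sequence $(X_{kt})_t$ has density $k^{-1}\sum_{l<k}f((x+2\pi l)/k)$.
* **(R2)** Densities of independent summands add, and $c^{1/\alpha}X$ has density $cf$.
* **(R3)** The terms in (i) with frequency in a set $B$ form a sequence with density $f\mathbb 1_{B\cup-B}$. Disjoint sets give independent sequences.

Let $\varphi$ have order at most $N$, and divide $(0,\pi)$ into $J$ equal arcs $I_j$. Bound the oscillation on each arc by the integral of the derivative, and apply Bernstein's inequality. This gives
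$$\frac1J\sum_j\max_{I_j}|\varphi|^2\le\Big(1+\frac{2\pi N}J\Big)\|\varphi\|^2,\qquad \Big(1-\frac{\pi N}J\Big)\int|\varphi|\,d\mu\le\frac1J\sum_j\min_{I_j}|\varphi|.\tag{1}$$

### 2.2. Prediction errors and entropies

Conditional means and variances refer to regular conditional laws, so no unconditional moments are needed. If $g$ is $\mathcal G$-measurable and $Y-g\in L^2$, then
$$\mathbb E(Y-g)^2=\mathbb E(Y-\mathbb E[Y|\mathcal G])^2+\mathbb E(\mathbb E[Y|\mathcal G]-g)^2.\tag{2}$$
Let $\mathcal F_n=\sigma(X_0,\dots,X_{n-1})$, and define
$$V_n^f(\varphi)=\mathbb E\operatorname{Var}(X(z^n\varphi)\mid\mathcal F_n),\qquad \varepsilon_n(\varphi)=X(z^n\varphi)-\mathbb E[X(z^n\varphi)\mid\mathcal F_n],$$
the latter when $V_n^f(\varphi)<\infty$. Thus $V_n^f(1)$ is the least mean square error of any one-step predictor.

Write $H$ for differential entropy [6], and put
$$H_n(f)=H(X_0,\dots,X_{n-1}),\qquad e_n(f)=H(X_n\mid\mathcal F_n)=H_{n+1}(f)-H_n(f).$$
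If $f>0$ almost everywhere, these are finite, because the vectors have bounded densities and logarithmic moments. By stationarity, $e_n(f)$ decreases in $n$.

By (R2), and by conditioning on the added summand, $V_n^f(\varphi)$, $H_n(f)$ and $e_n(f)$ all increase with $f$. Replacing $f$ by $cf$ multiplies $V_n^f$ by $c^{2/\alpha}$ and adds $\alpha^{-1}\log c$ to $e_n(f)$. We omit $f$ from the notation when $f\equiv1$.

## 3. Order of the prediction error

In this section and in Sections 4.1–4.3 we take $f\equiv1$. The lower bound holds even for a forecaster who knows $\nu$.

**Lemma 1.** *For a polynomial $\Psi$ of degree at most $N$, let*
$$\|\Psi\|_\nu=\sup\Big\{\langle\Phi,\Psi\rangle:\ \Phi\in\mathcal P_{N+1},\ \int|\Phi|^2d\nu\le1\Big\}.$$
*Then $\mathbb E\|\Psi\|_\nu^2\le Cs_N^{-2}\|\Psi\|^2$. Equivalently, the covariance matrix $\mathbf T$ of $(X_0,\dots,X_N)$ given $\nu$ satisfies $\mathbb E\,\mathbf T^{-1}\preceq Cs_N^{-2}I$.*

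*Proof.* Take $J=16N$ and $w_j=\nu(I_j)$. Each $w_j$ is $J^{-2/\alpha}$ times a fixed positive stable variable in law, so $\mathbb Ew_j^{-1}=CJ^{2/\alpha}$. Apply the second inequality in (1) to $\Phi\Psi$, and then the Cauchy–Schwarz inequality:
$$\langle\Phi,\Psi\rangle^2\le\Big(\frac2J\sum_j\min_{I_j}|\Phi|\max_{I_j}|\Psi|\Big)^2\le\frac4{J^2}\int|\Phi|^2d\nu\ \sum_jw_j^{-1}\max_{I_j}|\Psi|^2 .$$
Take the supremum over $\Phi$, then expectations, and use the first inequality in (1). ∎

Taking $N=n$ and $\Psi=z^n$, Jensen's inequality gives
$$V_n(1)\ge\mathbb E\operatorname{Var}(X_n\mid\mathcal F_n,\nu)=\mathbb E\|z^n\|_\nu^{-2}\ge C^{-1}s_n^2.\tag{3}$$

The upper bound starts from finiteness, which we obtain with Prony's annihilating filter.

**Lemma 2.** *There is $m_0$ such that $V_m(z^h)<\infty$ for all $m\ge m_0$ and $h\ge0$.*

*Proof.* Fix an integer $J>2/\alpha$. It suffices to treat $m=4J$. Let $X'$, together with its series representation, be a conditionally independent copy of $X$ given $\mathcal F_m$. Then $\Delta=X-X'$ vanishes at $0,\dots,m-1$, and $V_m(z^h)=\frac12\mathbb E\Delta_{m+h}^2$.

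Let $\xi$ be what remains of $\Delta$ after removing the first $J$ terms of both series. Since $\sum_{k>J}\mathbb ER_k^2<\infty$, we have $\xi_t\in L^2$. The $2J$ removed sinusoids are annihilated by a monic polynomial of degree $m$ with all zeros on the circle. The moduli of its coefficients sum to at most $2^m$. Hence
$$|\Delta_{t+m}|\le2^m\Big(\max_{0\le i<m}|\Delta_{t+i}|+\max_{0\le i\le m}|\xi_{t+i}|\Big),$$
and $\Delta_t\in L^2$ for all $t\ge0$ by induction. ∎

The next lemma reduces a long record to many nearly independent records of fixed length. For $k\ge1$ and $0\le j<k$, let $B_j=(\pi j/k,\pi(j+1)/k)$. Predictors may use auxiliary randomness independent of $X$; by (2), this cannot lower the optimal error.

**Lemma 3.** *Let $n\ge k(m+2L)$, $W=V_m(z^{L-1})<\infty$ and $0<\eta\le1$. Let $\varphi_0,\dots,\varphi_{k-1}$ be Laurent polynomials of order less than $Lk$. Suppose that $b_j>0$ and*
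$$\sup_{B_j}|\varphi_j|\le b_j,\qquad\sup_{B_l}|\varphi_j|\le\eta\,b_j|l-j|^{-4/\alpha}\quad(l\ne j).$$
*Then $X(z^n\sum_j\varphi_j)$ has a predictor from $\mathcal F_n$ with error*
$$k^{-1/\alpha}\sum_jb_j\zeta_j+R,\qquad \mathbb ER^2\le C\eta^\alpha Wk^{-2/\alpha}\sum_jb_j^2,$$
*where the $\zeta_j$ are independent copies of $\varepsilon_m(z^{L-1})$.*

*Proof.* Put $Y_j(s)=X(z^{n+ks}\varphi_j)$. The $m$ values with $-L-m<s\le-L$ are $\mathcal F_n$-measurable. Use (R3) to split $Y_j=\sum_lY_{j,l}$ according to the bands $B_l$. Up to endpoints, $x\mapsto kx$ maps $B_l\cup-B_l$ bijectively onto the circle. By (R1), the density of $Y_{j,l}$ is therefore at most $k^{-1}\sup_{B_l}|\varphi_j|^\alpha$.

Choose independent auxiliary SRH sequences $N_j$ such that $N_j+Y_{j,j}$ has the constant density $b_j^\alpha/k$. Let
$$U_j^d=N_j+\sum_{|l-j|\le d}Y_{j,l}.$$
Let $g_j^d$ be its density, and let $u_j^d$ be the error of optimally predicting $U_j^d(0)$ from its values at the $m$ times above. Then $u_j^0=k^{-1/\alpha}b_j\zeta_j$ with $\zeta_j$ as claimed. Since $U_j^k=N_j+Y_j$ and the forecaster knows $N_j$, the sum $\sum_ju_j^k$ is the error of an admissible predictor.

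For $d\ge1$ we have $g_j^{d-1}\le g_j^d\le(1+2\eta^\alpha d^{-4})g_j^{d-1}$, and hence $g_j^d\le Cb_j^\alpha/k$. Apply (2) to $U_j^{d-1}(0)$, with $\mathcal G$ generated by the $m$ values of $U_j^{d-1}$ and the whole independent sequence $U_j^d-U_j^{d-1}$. Monotonicity and scaling in the density give
$$\mathbb E(u_j^d-u_j^{d-1})^2=\mathbb E(u_j^d)^2-\mathbb E(u_j^{d-1})^2\le C\eta^\alpha d^{-4}Wk^{-2/\alpha}b_j^2 .$$
These differences are centered, and those with indices $j$ and $j'$ are independent when $|j-j'|>2d$. Therefore
$$\mathbb E\Big(\sum_j(u_j^d-u_j^{d-1})\Big)^2\le C\eta^\alpha d^{-3}Wk^{-2/\alpha}\sum_jb_j^2 .$$
Summing the square roots over $d\ge1$ bounds $R$. ∎

Let $\mathcal K_M$ be a generalized Jackson kernel, that is, a normalized power of a Fejér kernel. We choose it even, nonnegative, of order less than $M$ and of mean one, with
$$\int_{|x|\ge t}\mathcal K_M\,d\mu\le C(Mt)^{-1-4/\alpha}.\tag{4}$$

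**Lemma 4.** *There is $c_0>0$ such that, for large $n$, every $\varphi$ of order at most $c_0n$ satisfies $V_n(\varphi)\le Cs_n^2\|\varphi\|^2$.*

*Proof.* Take $m=m_0$, $L=2$, $k=\lfloor n/(m+4)\rfloor$ and $c_0=1/(2m+8)$. The functions $\chi_j=\mathcal K_k*\mathbb 1_{B_j\cup-B_j}$ sum to one. By (4), $\chi_j\le C(1+|l-j|)^{-1-4/\alpha}$ on $B_l$. Lemma 3 thus applies to $\varphi_j=\chi_j\varphi$ with $\eta=1$ and
$$b_j^2=C\sum_l(1+|l-j|)^{-2}\sup_{B_l}|\varphi|^2 .$$
By (1), $\sum_jb_j^2\le Ck\|\varphi\|^2$. So the mean square error is at most $Ck^{1-2/\alpha}\|\varphi\|^2$. ∎

## 4. Limit of the predictive law

### 4.1. Long lead times

Put $v_h=\liminf_nV_n(z^h)/s_n^2$. Since $V_n(z^{h+1})\ge V_{n+1}(z^h)$, the sequence $v_h$ is nondecreasing. By (3) and Lemma 4,
$$v:=\lim_{h\to\infty}v_h\in(0,\infty).$$
We define $\kappa_\alpha=\sqrt v$. Below, $\mathcal W_2$ is the quadratic Wasserstein distance.

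**Proposition 2.** (i) *For every polynomial $\varphi$, $\limsup_nV_n(\varphi)/s_n^2\le v\|\varphi\|^2$.*

(ii) *For every $T\ge1$,*
$$\lim_{h\to\infty}\limsup_{n\to\infty}\mathcal W_2\Big(\mathcal L\big((\varepsilon_n(z^{h+t})/s_n)_{0\le t<T}\big),\,N(0,vI_T)\Big)=0 .$$

*Proof.* Fix $\varphi$ and a large integer $L$. Choose $m\ge\max(m_0,(L+1)/c_0)$ such that
$$w_L:=(m+2L+2)^{2/\alpha-1}V_m(z^L)$$
is within $1/L$ of $v_L$. Let $k=\lfloor n/(m+2L+2)\rfloor$, and let $n\to\infty$.

Remove an interval of length $\pi/(k\sqrt L)$ from each end of $B_j$ to obtain $B_j^\circ$. Put
$$\chi_j=\mathcal K_{Lk}*\mathbb 1_{B_j^\circ\cup-B_j^\circ},\qquad\chi=1-\sum_j\chi_j .$$
Then $0\le\chi\le1$ and $\int\chi\,d\mu=2/\sqrt L$. By Lemma 4,
$$V_n(\chi\varphi)\le Cs_n^2\|\varphi\|_\infty^2L^{-1/2}.$$

For $l\ne j$, the distance from $B_l$ to $B_j^\circ\cup-B_j^\circ$ is at least $\pi|l-j|/(k\sqrt L)$. By (4), Lemma 3 applies to $\varphi_j=\chi_j\varphi$, with $L+1$ in place of $L$ and
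$$b_j=\sup_{B_j}|\varphi|+1/L,\qquad\eta=C\|\varphi\|_\infty L^{-1/2}.$$

Add the two predictors. The error in predicting $X(z^n\varphi)$, divided by $s_n$, has the form $S_n+R_n$. Here $\limsup_n\mathbb ER_n^2\to0$ as $L\to\infty$, and $S_n=s_n^{-1}k^{-1/\alpha}\sum_jb_j\zeta_j$. The law of $\zeta_j$ does not depend on $n$, and the $b_j$ are bounded. By the central limit theorem, $S_n$ converges in $\mathcal W_2$ to a centered Gaussian law with variance
$$w_L\int(|\varphi|+1/L)^2d\mu .$$
This tends to $v\|\varphi\|^2$ as $L\to\infty$, which proves (i).

For (ii), let $\Sigma$ be a limit point of the covariance matrices of the vectors in question. By (i), $vI-\Sigma\succeq0$. The diagonal entries of $\Sigma$ are at least $v_h$, so $\operatorname{tr}(vI-\Sigma)\le T(v-v_h)$. Hence, for $\varphi\in\mathcal P_T$,
$$\liminf_nV_n(z^h\varphi)/s_n^2\ge\big(v-T(v-v_h)\big)\|\varphi\|^2 .$$
Apply the construction above to $z^h\varphi$, compare its error with the optimal one by (2), and let $L\to\infty$. This yields
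$$\limsup_n\mathcal W_2\big(\mathcal L(\varepsilon_n(z^h\varphi)/s_n),N(0,v\|\varphi\|^2)\big)^2\le T(v-v_h)\|\varphi\|^2 .$$
The Cramér–Wold device and convergence of second moments give (ii). ∎

### 4.2. An entropy inequality

Consider polynomials $p=\prod_{i=1}^{d}(1-a_iz)$ and $q=\prod_{j=1}^{d'}(1-b_jz)$ with $0<|a_i|,|b_j|<1$. Put
$$\rho(p,q)=\log\prod_{i,j}(1-a_ib_j).$$
This quantity is real, symmetric, and additive over factors.

**Lemma 5.** *For every spectral density $g$ that is positive almost everywhere,*
$$H_n(|pq|^\alpha g)+H_{n+d+d'}(g)+\rho(p,q)\le H_{n+d'}(|p|^\alpha g)+H_{n+d}(|q|^\alpha g).$$

*Proof.* Let $X$ have density $g$. The polynomial $q^*=\prod_j(z-b_j)$ is monic, and $|q^*|=|q|$ on the circle. Put
$$\mathbf W=(X(pq^*z^i))_{0\le i<n},\qquad\mathbf U=(X(pz^i))_{0\le i<d'},\qquad\mathbf V=(X(q^*z^{n+i}))_{0\le i<d}.$$
By (R1), $H(\mathbf W)=H_n(|pq|^\alpha g)$. Since $q^*$ is monic and $p(0)=1$, triangular changes of basis with unit diagonal give
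$$H(\mathbf U,\mathbf W)=H_{n+d'}(|p|^\alpha g),\qquad H(\mathbf V,\mathbf W)=H_{n+d}(|q|^\alpha g).$$
In the same way, $(\mathbf U,\mathbf V,\mathbf W)$ has the entropy of $X$ evaluated on the family
$$\{pz^i\}_{0\le i<d'}\cup\{q^*z^i\}_{0\le i<n+d}.$$
Up to sign, the determinant of this family in the monomial basis of $\mathcal P_{n+d+d'}$ is that of multiplication by $p$ modulo $q^*$. This equals $\prod_jp(b_j)=e^{\rho(p,q)}$. Thus $H(\mathbf U,\mathbf V,\mathbf W)=H_{n+d+d'}(g)+\rho(p,q)$. The claim is now the submodularity inequality
$$H(\mathbf U,\mathbf V,\mathbf W)+H(\mathbf W)\le H(\mathbf U,\mathbf W)+H(\mathbf V,\mathbf W).\qquad∎$$

Let $D$ be even, $0<r<1$, and $\mathbb A_D=\{\pi(2j+1)/D:0\le j<D/2\}$. With $q_\theta=(1-re^{i\theta}z)(1-re^{-i\theta}z)$, we have
$$Q:=1+r^Dz^D=\prod_{\theta\in\mathbb A_D}q_\theta .$$
Let $\varphi_1,\varphi_2$ be an orthonormal basis of $\mathcal P_2/q_\theta$, and put
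$$E_n(\theta)=H\big(X(z^n\varphi_1),X(z^n\varphi_2)\mid\mathcal F_n\big).$$
This does not depend on the choice of basis.

**Proposition 3.** *If $n>D$ and $r^D\le1/2$, then*
$$\sum_{\theta\in\mathbb A_D}E_n(\theta)\le D\,e_{n-D}+2nr^D .$$

*Proof.* Define $A(p)=H_{n-\deg p}(|p|^\alpha)-H_n+\frac12\rho(p,p)$. Lemma 5 with $g=1$ says that $A(pq)\le A(p)+A(q)$. Hence $A(Q)\le\sum_\theta A(q_\theta)$.

Next apply Lemma 5 with $p=q=q_\theta$ and $g=|q_\theta|^{-\alpha}$. It gives
$$A(q_\theta)\le H_n-H_{n+2}(|q_\theta|^{-\alpha})-\tfrac12\rho(q_\theta,q_\theta).$$
Since $q_\theta(0)=1$, a triangular change of basis shows that
$$H_{n+2}(|q_\theta|^{-\alpha})-H_n=H\big(X(z^n/q_\theta),X(z^{n+1}/q_\theta)\mid\mathcal F_n\big).$$
By Cauchy's determinant formula, the Gram determinant of $1/q_\theta$ and $z/q_\theta$ is $e^{-\rho(q_\theta,q_\theta)}$. Passing to an orthonormal basis therefore gives $A(q_\theta)\le-E_n(\theta)$.

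Finally, $|Q|\ge1-r^D$ on the circle and $\rho(Q,Q)=D\log(1-r^{2D})$. Monotonicity of entropy in the density yields
$$A(Q)\ge H_{n-D}-H_n+(n-D)\log(1-r^D)+\tfrac D2\log(1-r^{2D})\ge-De_{n-D}-2nr^D.\qquad∎$$

### 4.3. Narrow bands

We use McLeish's theorem [14, Theorem 2.3]. If a real martingale difference array satisfies $\max_i|d_i|\to0$ in $L^2$ and $\sum_id_i^2\to\sigma^2$ in probability, then $\sum_id_i\Rightarrow N(0,\sigma^2)$.

**Proposition 4.** $\liminf_n(e_n-\log s_n)\ge\frac12\log(2\pi ev)$.

*Proof.* Let $D=D_n=2\lceil\log^2n\rceil$. Let $\theta$ be uniform on $\mathbb A_D$ and independent of $X$, and put $\mathcal G_n=\sigma(\theta)\vee\mathcal F_n$. For an integer $M\ge2$, set
$$r=1-M^{-2},\qquad T=M^3,\qquad c_t=\sqrt{2(1-r^2)}\,r^te^{it\theta},\qquad S=\frac1{s_n}\sum_{t\ge0}c_tX_{n+t}.$$
We identify $\mathbb C$ with $\mathbb R^2$. In Steps 1 and 2, limits are taken as $n\to\infty$ and then $M\to\infty$. For real random variables $x_t$ independent of $\theta$, averaging over $\theta$ gives
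$$\mathbb E\Big|\sum_{t<D}c_tx_t\Big|^2=\sum_{t<D}|c_t|^2\,\mathbb Ex_t^2.\tag{5}$$

*Step 1: martingale approximation.* For $t<T$, write $t=iM+u$ with $0\le u<M$, and set
$$\xi_t=\varepsilon_{n+iM}(z^u)/s_n,\qquad d_i=\sum_{iM\le t<(i+1)M}c_t\xi_t .$$
The $d_i$ are martingale differences for a filtration starting at $\mathcal G_n$.

Given $\theta$, the terms of $S$ with $t\ge D$ have $S\alpha S$ real and imaginary parts. Their scale is at most $Cs_n^{-1}r^D/(1-r)$, which tends to zero. From the remaining terms subtract their conditional means given $\mathcal G_n$, and call the sum of these means $m_n$. By Lemma 4 and (5), the centered terms with $T\le t<D$ have total second moment at most $Cr^{2T}\le Ce^{-2M}$.

For $t<T$, formula (2) and Proposition 2(i) give
$$\limsup_n\mathbb E\big(\varepsilon_n(z^t)/s_n-\xi_t\big)^2\le v-v_u.\tag{6}$$
Moreover,
$$\sum_{t<T}|c_t|^2(v-v_u)\le\frac4M\sum_{u<M}(v-v_u)\longrightarrow0.\tag{7}$$
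By (5), it follows that $S-m_n-\sum_id_i\to0$ in probability.

*Step 2: quadratic variation.* For each fixed $h$, (6) also holds with $\varepsilon_{n-h}(z^{h+t})$ in place of $\varepsilon_n(z^t)$. Take $h$ large, depending on $M$. Proposition 2(ii) provides i.i.d. $N(0,v)$ variables $g_t$, $t<T$, with $(X,g)$ independent of $\theta$ and
$$\limsup_n\mathbb E(\xi_t-g_t)^2\le2(v-v_u)+1/M .$$
Define $\tilde d_i$ like $d_i$, with $g_t$ in place of $\xi_t$. By (5) and (7), $\sum_i\mathbb E|d_i-\tilde d_i|^2\to0$.

Given $\theta$, the $\tilde d_i$ are independent Gaussian variables with $\mathbb E|\tilde d_i|^2\le4v/M$. Hence $\sum_i\mathbb E|\tilde d_i|^4\to0$. Also,
$$\sum_{t<T}|c_t|^2\to2,\qquad\Big|\sum_{t<T}c_t^2\Big|\le\frac{4(1-r^2)}{|1-r^2e^{2i\theta}|}\to0\quad\text{in probability}.$$
Therefore, first for the $\tilde d_i$ and then for the $d_i$,
$$\max_i|d_i|\to0\ \text{ in }L^2,\qquad\sum_i|d_i|^2\to2v,\qquad\sum_id_i^2\to0\quad\text{in probability}.\tag{8}$$

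*Step 3: conditional limit law.* Let $M=M_n\to\infty$ so slowly that Steps 1 and 2 remain valid and $r^D\le n^{-2}$. The martingale property and (8) persist after conditioning on any events in $\mathcal G_n$ whose probabilities stay away from zero. Apply McLeish's theorem, under such conditioning, to each real projection of $(d_i)$. It follows that the conditional characteristic functions given $\mathcal G_n$ converge in probability. So the conditional law of $S-m_n$ converges weakly to $N(0,vI_2)$, in probability.

The functions $\sum_t(\operatorname{Re}c_t)z^t$ and $\sum_t(\operatorname{Im}c_t)z^t$ span $\mathcal P_2/q_\theta$. Their Gram matrix $\mathbf G$ tends to $I_2$ in probability. Hence $S^\circ=\mathbf G^{-1/2}S$, after centering, has the same conditional limit. It has the form $s_n^{-1}(X(z^n\varphi_1),X(z^n\varphi_2))$ for an orthonormal basis of $\mathcal P_2/q_\theta$.

*Step 4: passage to entropies.* Let $Z$ be an independent standard Gaussian vector in $\mathbb R^2$, and let $\delta>0$. The mutual information $I(Y;Y+\delta Z)=H(Y+\delta Z)-H(\delta Z)$ is nonnegative and weakly lower semicontinuous in the law of $Y$. Fatou's lemma gives
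$$\liminf_nH(S^\circ+\delta Z\mid\mathcal G_n)\ge\log\big(2\pi e(v+\delta^2)\big).\tag{9}$$

To remove the smoothing, note that $S^\circ$ is Gaussian given $\mathcal G_n$ and $\nu$, with some covariance $\Sigma$. For $\lambda\in\mathbb R^2$ and $\varphi_\lambda=\lambda_1\varphi_1+\lambda_2\varphi_2$,
$$s_n^2\,\lambda^\top\Sigma\lambda=\min_{p\in\mathcal P_n}\int|z^n\varphi_\lambda-p|^2d\nu .$$
The function $\Phi=Q\cdot(z^n\varphi_\lambda-p)$ is a polynomial of degree at most $n+D$, and $\frac12\le|Q|\le\frac32$ on the circle. Moreover,
$$\lambda_i=\langle z^n\varphi_\lambda-p,z^n\varphi_i\rangle=\langle\Phi,\Psi_i\rangle,$$
where $\Psi_i$ is the orthogonal projection of $z^n\varphi_i/\overline Q$ onto $\mathcal P_{n+D+1}$. In particular, $\|\Psi_i\|\le2$. Hence the operator norm of $\Sigma^{-1}$ is at most $\frac94s_n^2(\|\Psi_1\|_\nu^2+\|\Psi_2\|_\nu^2)$, and Lemma 1 gives $\mathbb E\operatorname{tr}\Sigma^{-1}\le C$.

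Since $Z$ is independent of $\mathcal G_n$ and $\nu$,
$$\begin{aligned}H(S^\circ+\delta Z\mid\mathcal G_n)-H(S^\circ\mid\mathcal G_n)&=I(Z;S^\circ+\delta Z\mid\mathcal G_n)\le I(Z;S^\circ+\delta Z\mid\mathcal G_n,\nu)\\&=\tfrac12\mathbb E\log\det(I+\delta^2\Sigma^{-1})\le C\delta^2 .\end{aligned}$$
Together with (9), and letting $\delta\to0$, this gives $\liminf_nH(S^\circ\mid\mathcal G_n)\ge\log(2\pi ev)$. On the other hand, by Proposition 3,
$$H(S^\circ\mid\mathcal G_n)+2\log s_n=\frac2D\sum_{\theta\in\mathbb A_D}E_n(\theta)\le2e_{n-D}+o(1).$$
Finally, $n-D_n$ takes every large integer value, and $s_{n-D_n}/s_n\to1$. ∎

### 4.4. The Szegő–Kolmogorov formula

**Assumption.** The density $f$ is continuous almost everywhere. There is a nonzero polynomial $P$ such that $|P|^\alpha f$ and $|P|^\alpha/f$ are bounded.

Under this assumption $\log f$ is integrable. Let $\psi=\sum_{j\ge0}\psi_jz^j$ be the outer function with $|\psi|=f^{1/\alpha}$ and $\psi_0=G(f)^{1/\alpha}$. Fix $K\ge1$. For a power series $g$, let $[g]$ be the lower triangular $K\times K$ matrix $(g_{i-j})$, and put $\Sigma_f=[\psi][\psi]^\top$.

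**Theorem 1.** *Let $0<\alpha<2$, and let $f$ satisfy the Assumption. Let $\mathbf X_n=(X_n,\dots,X_{n+K-1})$. For large $n$, its conditional mean $\widehat{\mathbf X}_n$ given $\mathcal F_n$ exists and the error is square integrable. As $n\to\infty$,*
$$n^{2/\alpha-1}\operatorname{Cov}(\mathbf X_n-\widehat{\mathbf X}_n)\to\kappa_\alpha^2\,\Sigma_f ,$$
$$\mathbb E\,\mathrm{KL}\Big(\mathcal L(\mathbf X_n\mid\mathcal F_n)\ \Big\|\ N\big(\widehat{\mathbf X}_n,\ \kappa_\alpha^2n^{1-2/\alpha}\Sigma_f\big)\Big)\to0 .$$
*In particular, with the infimum over all measurable $g$,*
$$\inf_g\mathbb E\big(X_n-g(X_0,\dots,X_{n-1})\big)^2\sim\kappa_\alpha^2\,G(f)^{2/\alpha}\,n^{1-2/\alpha},$$
*and $e_n(f)-\log s_n\to\frac12\log(2\pi e\kappa_\alpha^2)+\alpha^{-1}\log G(f)$.*

*Proof.* We reduce to $f\equiv1$ by polynomial approximation from both sides, as is customary for relative Szegő asymptotics [13]. We first claim that
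$$\inf\big\{\||p|^\alpha f\|_\infty:\ p\text{ a polynomial},\ p(0)=1\big\}=G(f),\tag{10}$$
and that the same holds for $1/f$.

Jensen's inequality gives the lower bound. For the upper bound, reflect the zeros of $P$ so that $P(0)=1$ and $G(|P|^\alpha)=1$. The function $f_1=|P|^\alpha f$ is Riemann integrable. Hence there are positive even continuous functions $w\ge f_1$ with $G(w)$ arbitrarily close to $G(f_1)=G(f)$. Approximate $w^{-2/\alpha}$ uniformly from below by a positive even trigonometric polynomial. By the Fejér–Riesz theorem, the latter equals $|p_1|^2$, where $p_1$ has no zeros in the closed disc. Then $p=Pp_1/p_1(0)$ satisfies $|p|^\alpha f\le|p_1(0)|^{-\alpha}$, and this bound is arbitrarily close to $G(w)$. The same argument applies to $1/f$.

*Upper bound for the covariance.* Let $p$ have degree $d$, with $p(0)=1$ and $|p|^\alpha f\le\gamma$. The sequence $Y_t=\sum_jp_jX_{t-j}$ has density at most $\gamma$, and $Y_d,\dots,Y_{n-1}$ are $\mathcal F_n$-measurable. The vector $(Y_n,\dots,Y_{n+K-1})$ differs from $[p]\mathbf X_n$ by an $\mathcal F_n$-measurable vector. So by Proposition 2(i), the errors are square integrable for large $n$, and every limit point $\Sigma$ of
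$$\Sigma_n=\operatorname{Cov}(\mathbf X_n-\widehat{\mathbf X}_n)/(vs_n^2)$$
satisfies $[p]\Sigma[p]^\top\preceq\gamma^{2/\alpha}I$.

The function $\gamma^{-1/\alpha}p\psi$ lies in the Hardy space $H^\alpha$ and has boundary modulus at most one. Hence the squares of its Taylor coefficients sum to at most one. Its value at zero is $(G(f)/\gamma)^{1/\alpha}$. By (10) we may let $\gamma\downarrow G(f)$, and then $\gamma^{-1/\alpha}[p][\psi]\to I$. Thus $\Sigma\preceq\Sigma_f$.

*Lower bound for the entropy.* Let $p$ have degree $d$, with $p(0)=1$ and $|p|^\alpha/f\le\gamma$. Monotonicity in the density, and conditioning on the unfiltered sequence, give
$$e_n(f)\ge e_n(|p|^\alpha)-\alpha^{-1}\log\gamma\ge e_{n+d}-\alpha^{-1}\log\gamma .$$
Let $\gamma\downarrow1/G(f)$ and use Proposition 4. This gives
$$\liminf_n(e_n(f)-\log s_n)\ge\tfrac12\log(2\pi ev)+\alpha^{-1}\log G(f).$$

*Conclusion.* Since $\det\Sigma_f=G(f)^{2K/\alpha}$, the expected relative entropy in the theorem equals
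$$\sum_{t<K}\Big(\tfrac12\log\big(2\pi e\,vs_n^2G(f)^{2/\alpha}\big)-e_{n+t}(f)\Big)+\tfrac12\big(\operatorname{tr}(\Sigma_f^{-1}\Sigma_n)-K\big).$$
Each of these $K+1$ terms has limit superior at most zero, and their sum is nonnegative. Hence each tends to zero. Together with $\Sigma\preceq\Sigma_f$, this forces $\Sigma_n\to\Sigma_f$. ∎

**Remark 1.** The Assumption covers the increments of harmonizable fractional stable motion with any Hurst parameter $\beta\in(0,1)$. Their density is proportional to $|1-e^{ix}|^\alpha\sum_k|x+2\pi k|^{-1-\alpha\beta}$, which has at most a power-type zero or pole at the origin.

**Remark 2.** By Pinsker's inequality, the predictive law is close to the Gaussian law in total variation. So Gaussian prediction intervals, whose length is of order $n^{1/2-1/\alpha}$, have asymptotically exact conditional coverage. By contrast, the error of any linear predictor is $S\alpha S$ with scale at least $G(f)^{1/\alpha}$.

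## 5. Unknown parameters and the prediction horizon

In this section, constants may also depend on $f$.

### 5.1. Forecasting without knowledge of $\alpha$ and $f$

We combine Theorem 1 with the progressive mixture method; see Yang and Barron [17].

**Theorem 2.** *There are Markov kernels $\pi_n$ from $\mathbb R^n$ to $\mathbb R$ such that, for every $\alpha\in(0,2)$ and every positive Hölder continuous $f$,*
$$\mathbb E\,\big\|\pi_n(X_0,\dots,X_{n-1};\cdot)-\mathcal L(X_n\mid\mathcal F_n)\big\|_{TV}\to0 .$$

*Proof.* Consider the finite set of pairs $(\alpha',g)$ defined as follows. The index $\alpha'\in(0,2)$ is a multiple of $e^{-\sqrt n}$. The function $\log g$ is even and constant on each of $\lceil n^{1/4}\rceil$ equal subarcs of $(0,\pi)$, with values in $n^{-1/4}\mathbb Z\cap[-n^{1/4},n^{1/4}]$. This set has $e^{O(\sqrt n)}$ elements.

Let $\mathsf Q$ be the uniform mixture of the corresponding laws of $(X_0,\dots,X_n)$. For any law $\mathsf P$ of this vector, let $\mathsf P_t$ be the conditional law of $X_n$ given the preceding $t$ values. Define $\pi_n$ as the average of $\mathsf Q_t$ over $n-n/\log n\le t\le n$.

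Choose a pair with $|\alpha-\alpha'|\le e^{-\sqrt n}$ and $\|\log(f/g)\|_\infty\le Cn^{-c}$, where $c>0$ depends on $f$. Let $\mathsf P,\mathsf P',\mathsf P''$ be the laws under $(\alpha,f)$, $(\alpha',f)$ and $(\alpha',g)$. Realize them by Proposition 1(ii) with the same $\Gamma_k$ and $U_k$. Let $\mathbf T,\mathbf T',\mathbf T''$ be the conditional covariance matrices.

Differentiating the series for $\nu$ in $\alpha$ shows that the entries of $\mathbf T-\mathbf T'$ are uniformly $O_P(e^{-\sqrt n})$. By Lemma 1, $\operatorname{tr}\mathbf T^{-1}=O_P(ns_n^{-2})$. So the conditional Gaussian laws merge, and $\|\mathsf P-\mathsf P'\|_{TV}\to0$.

Next, $e^{-Cn^{-c}}\mathbf T''\preceq\mathbf T'\preceq e^{Cn^{-c}}\mathbf T''$. By convexity, $\mathrm{KL}(\mathsf P'\|\mathsf P'')\le Cn^{1-2c}$. The chain rule and stationarity give
$$\sum_{t=0}^n\mathbb E_{\mathsf P'}\mathrm{KL}(\mathsf P'_t\|\mathsf Q_t)=\mathrm{KL}(\mathsf P'\|\mathsf Q)\le Cn^{1-2c}+C\sqrt n=o(n/\log n).$$
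By Pinsker's inequality, the average of $\mathbb E_{\mathsf P'}\|\mathsf P_t'-\mathsf Q_t\|_{TV}$ over our range of $t$ tends to zero. We may replace $\mathsf P'$ by $\mathsf P$ in both places at a cost of $O(\|\mathsf P-\mathsf P'\|_{TV})$. Finally, $\mathbb E\,\mathrm{KL}(\mathsf P_n\|\mathsf P_t)=e_t(f)-e_n(f)$ tends to zero uniformly over this range, by Theorem 1. ∎

### 5.2. The prediction horizon

Hoang and Spodarev [8] identified the non-ergodic limit of the empirical characteristic function as $\prod_kJ_0(\lambda R_k)$, where $J_0$ is the Bessel function. We show when the predictive law passes from a point mass to this limit.

**Theorem 3.** *Let $f$ be bounded away from zero and infinity, and let $h_n\ge0$ be integers.*

(a) *If $h_n/n^{1+1/\alpha}\to0$, there are $\mathcal F_n$-measurable predictors of $X_{n+h_n}$ whose errors tend to zero in probability.*

(b) *If $h_n/n^{1+1/\alpha}\to\infty$, then for every $\lambda\in\mathbb R$,*
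$$\mathbb E\big[e^{i\lambda X_{n+h_n}}\mid\mathcal F_n\big]\to\Lambda:=\prod_kJ_0(\lambda R_k)\quad\text{in }L^1 .$$

*Proof.* (a) Let $w\ge0$ be smooth, supported in $(0,\frac12)$, with integral one. For $\ell=\lfloor n/2\rfloor$ and $u\in\{0,\ell\}$, put
$$W_n(y)=\frac1n\sum_tw(t/n)e^{ity},\qquad F_u(x)=\frac1n\sum_tw(t/n)e^{-itx}X_{t+u}.$$
On $[-\pi,\pi]$ we have $|W_n(y)|\le C_A(1+n|y|)^{-A}$ for every $A$. Also, $|W_n(y/n)|$ converges locally uniformly to a function with a unique maximum at zero, which is at least $\cos1$ on $[-2,2]$.

Fix $K$. By the Cauchy–Schwarz inequality, the terms with $k>K'$ contribute at most $C(\sum_{k>K'}\mathbb ER_k^2)^{1/2}$ to $\sup_x|F_0(x)|$ in $L^2$, uniformly in $n$. Maximize $|F_0|$ on $[0,\pi]$ successively $K$ times, excluding $n^{-1/2}$-neighborhoods of earlier maximizers. Since $K'$ is arbitrary, the $k$-th maximizer is $Z_k+o_P(1/n)$; compare [8]. Round it to $x_k\in n^{-1}\mathbb Z$. Then $|x_k-Z_k|\le2/n$ with probability tending to one.

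For deterministic $x$, the real and imaginary parts of $F_u(x)$ are $S\alpha S$ with scale $O(n^{-1/\alpha})$. The terms of the series form a Poisson process. Call a term *bad* if, at one of the grid points within $2/n$ of its frequency, the other terms contribute more than $Mn^{-1/\alpha}$ to $|F_u|$. By Mecke's formula, the expected number of bad terms with amplitude above $\tau$ is at most $C\tau^{-\alpha}M^{-\alpha}$. Hence, for $k\le K$,
$$F_u(x_k)=\tfrac12R_ke^{i(\Theta_k+uZ_k)}W_n(Z_k-x_k)+O_P(n^{-1/\alpha}).$$
Consequently,
$$\widetilde Z_k:=x_k+\frac1\ell\arg\frac{e^{-i\ell x_k}F_\ell(x_k)}{F_0(x_k)}=Z_k+O_P(n^{-1-1/\alpha}),\tag{11}$$
and $A_k:=2F_0(x_k)/W_n(\widetilde Z_k-x_k)\to R_ke^{i\Theta_k}$ in probability. The predictor $\sum_{k\le K}\operatorname{Re}(A_ke^{i(n+h_n)\widetilde Z_k})$ therefore reproduces the first $K$ terms up to $o_P(1)$. The remaining terms have second moment $\frac12\sum_{k>K}\mathbb ER_k^2$. Letting $K\to\infty$ slowly proves (a).

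(b) Put $t=n+h_n$. Thin the series independently to write $X=X'+X''$, with densities $(1-\eta)f$ and $\eta f$. Let $S$ be the sum of the $K$ largest terms of $X'$. Denote their amplitudes, phases and frequencies by the vectors $\mathbf R,\boldsymbol\Theta,\mathbf Z$, and put
$$\Lambda'=\prod_{k\le K}J_0(\lambda\mathbf R_k),\qquad\delta=\mathbb E\min(2,|\lambda||X_0-S_0|).$$
We can make $\delta$ arbitrarily small by taking $\eta$ small and $K$ large. Conditioning on all amplitudes and on the thinning gives $\mathbb E|\Lambda-\Lambda'|\le\delta$. By Weyl's equidistribution theorem, $n^{-1}\sum_{j<n}e^{i\lambda S_j}\to\Lambda'$ almost surely. Hence $\Lambda'$ is within $\delta+o(1)$, in $L^1$, of an $\mathcal F_n$-measurable variable.

Let $\mathbf U$ be independent and uniform on $[0,2\pi]^K$. Let $\mathbf Y(\mathbf z)$ consist of $\mathbf R$ and the $n$ observations, computed with the frequencies $\mathbf Z$ replaced by $\mathbf z$. We claim that the laws of
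$$(\mathbf Y(\mathbf Z),\boldsymbol\Theta,\mathbf Z),\qquad(\mathbf Y(\mathbf Z+\mathbf U/t),\boldsymbol\Theta,\mathbf Z+\mathbf U/t),\qquad(\mathbf Y(\mathbf Z),\boldsymbol\Theta,\mathbf Z+\mathbf U/t)$$
merge in total variation.

For the first two, this follows from continuity of translations in $L^1$. For the last two, condition on $\mathbf U$, on the series of $X'$, and on the random measure of $X''$ from Proposition 1(ii). The laws are then Gaussian with a common covariance $\mathbf T$. Their means differ by a vector $y$ with $|y|\le Cn^{3/2}t^{-1}\sum_k\mathbf R_k$, so their distance is at most $(y^\top\mathbf T^{-1}y)^{1/2}$. By Lemma 1, this is $O_P(n^{3/2}/(ts_n))=O_P(n^{1+1/\alpha}/t)$, which proves the claim.

Under the third law, the phases $\boldsymbol\Theta+t\mathbf Z+\mathbf U$ at time $t$ are uniform modulo $2\pi$ and independent of $\mathbf Y(\mathbf Z)$. Hence $\mathbb E[e^{i\lambda S_t}\mid\mathcal F_n,\mathbf R]\to\Lambda'$ in $L^1$. Combining these estimates gives
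$$\limsup_n\mathbb E\big|\mathbb E[e^{i\lambda X_t}\mid\mathcal F_n]-\Lambda\big|\le4\delta.\qquad∎$$

**Remark 3.** Equation (11) estimates each frequency with error $O_P(n^{-1-1/\alpha})$, compared with the almost sure bound $o(1/n)$ in [8].

## 6. Conclusion

Harmonizable $S\alpha S$ processes obey a Szegő–Kolmogorov formula. The optimal error depends on the spectral density through its geometric mean, as in the Gaussian case, but it decays like $n^{1/2-1/\alpha}$. The predictive law is asymptotically Gaussian with a deterministic variance, and for positive Hölder densities it can be learned from one path without knowing $\alpha$ or $f$. For densities bounded away from zero and infinity, a record of length $n$ determines the path on the time scale $n^{1+1/\alpha}$. Beyond that scale, the predictive law is the non-ergodic limit found in [8].

Three questions remain open. We have no closed form for $\kappa_\alpha$. We do not know whether integrability of $\log f$ alone suffices in Theorem 1. Finally, the forecast in Theorem 2 is not computationally efficient, and a fast algorithm with the same limit would be of practical interest.

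## References

1. N. M. Babayan, M. S. Ginovyan. Asymptotic behavior of the prediction error for stationary sequences. arXiv:2210.06603.
2. A. Borichev, A. Kononova, M. Sodin. Notes on the Szegő minimum problem. II. Singular measures. arXiv:1902.00872.
3. S. Cambanis, C. D. Hardin Jr., A. Weron. Ergodic properties of stationary stable processes. *Stochastic Process. Appl.* 24 (1987), 1–18.
4. S. Cambanis, A. G. Miamee. On prediction of harmonizable stable processes. *Sankhyā Ser. A* 51 (1989), 269–294.
5. S. Cambanis, A. R. Soltani. Prediction of stable processes: spectral and moving average representations. *Z. Wahrsch. Verw. Gebiete* 66 (1984), 593–612.
6. T. M. Cover, J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.
7. U. Grenander, G. Szegő. *Toeplitz Forms and Their Applications*. University of California Press, 1958.
8. L. V. Hoang, E. Spodarev. Non-ergodic statistics and spectral density estimation for stationary real harmonizable symmetric α-stable processes. *Bernoulli* 31 (2025), 162–186.
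9. L. V. Hoang, E. Spodarev. Non-ergodic inference for stationary-increment harmonizable stable processes. arXiv:2408.09950.
10. Y. Hosoya. Harmonizable stable processes. *Z. Wahrsch. Verw. Gebiete* 60 (1982), 517–533.
11. W. Karcher, E. Shmileva, E. Spodarev. Extrapolation of stable random fields. *J. Multivariate Anal.* 115 (2013), 516–536.
12. E. Masry, S. Cambanis. Spectral density estimation for stationary stable processes. *Stochastic Process. Appl.* 18 (1984), 1–31.
13. A. Máté, P. Nevai, V. Totik. Extensions of Szegő's theory of orthogonal polynomials, II. *Constr. Approx.* 3 (1987), 51–72.
14. D. L. McLeish. Dependent central limit theorems and invariance principles. *Ann. Probab.* 2 (1974), 620–628.
15. J. Rosiński. On the structure of stationary stable processes. *Ann. Probab.* 23 (1995), 1163–1187.
16. G. Samorodnitsky, M. S. Taqqu. *Stable Non-Gaussian Random Processes*. Chapman and Hall, 1994.
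17. Y. Yang, A. Barron. Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27 (1999), 1564–1599.
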